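\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ho}{\hat{O}}
\newcommand{\setcover}{\textsc{SetCover}}
\newcommand{\hm}{\textsc{HypergraphMatching}}
\newcommand{\sample}{\textsc{Sample}}

\title{Parallel Set Cover and Hypergraph Matching\\ via a One-Step Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhulipala, Dinitz, Łącki and Mitrović (DISC 2024) showed that uniform random sampling gives fast MPC and PRAM algorithms for $(1+\eps)f$- and $(1+\eps)H_\Delta$-approximate unweighted \setcover{}, and a fast MPC algorithm for \hm{}.

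We give a short, self-contained proof of these results. The analysis of the sampling process becomes a single induction whose step is the inequality $1+\mu\le e^{\mu}$. It applies directly to adaptive adversaries, and it is the only fact about the process that the three approximation ratios need. One simulation lemma then compresses the process in MPC with sub-linear space. As by-products, we remove an additive $\log f$ term from the round complexity of the $(1+\eps)f$-approximation, and we improve the dependence on the rank for matchings.
\end{abstract}

\section{Introduction}

Consider an instance of \setcover{} in which sets have at most $\Delta$ elements and each element lies in at most $f$ sets. Repeatedly taking all the sets that contain some uncovered element gives an $f$-approximation. Repeatedly taking a set with the most uncovered elements gives an $H_\Delta$-approximation, where $H_\Delta=\sum_{\ell\le\Delta}1/\ell$.

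Dhulipala, Dinitz, Łącki and Mitrović~\cite{DDLM24} parallelize both rules by making many choices at once, each independently with a probability that grows over time. One then has to show that simultaneous choices rarely overlap, and that many sampling steps can be compressed into few rounds of Massively Parallel Computation (MPC). This paper gives simpler proofs of both facts.

\subsection{Our Contribution}

An instance is a bipartite graph of sets and elements, with $n$ vertices and $m$ edges. Throughout, $\delta\in(0,1)$ is an arbitrary constant. The \emph{sub-linear} regime of MPC allows $O(n^\delta)$ space per machine, and the \emph{nearly-linear} regime allows $\tO(n)$. As in~\cite{DDLM24}, $\ho(x)$ hides factors polynomial in $\log x$ and $\log\log n$.

\paragraph*{\setcover{} in MPC}
The main result of~\cite{DDLM24} is the following, with $\sqrt{\log\Delta}+\log f$ in place of $\sqrt{\log\Delta}$ in the last item.\footnote{Table~1 of~\cite{DDLM24} lists this bound without the $\log f$ term, while Result~1 of that paper and the corresponding theorem include it.}

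\begin{result}[Theorems~\ref{thm:f}, \ref{thm:linear} and~\ref{thm:sublinear}]\label{res:mpc}
For every constant $\eps\in(0,1/2)$, MPC algorithms with $\tO(m)$ total space compute, with high probability,
\begin{itemize}
\item a $(1+\eps)H_\Delta$-approximate cover in $\ho(\poly(1/\eps)\log\Delta\sqrt{\log f})$ rounds in the sub-linear regime;
\item a $(1+\eps)H_\Delta$-approximate cover in $O(\log\Delta)$ rounds in the nearly-linear regime;
\item a $(1+\eps)f$-approximate cover in $\ho(\poly(1/\eps)\sqrt{\log\Delta})$ rounds in the sub-linear regime.
\end{itemize}
\end{result}

\paragraph*{\setcover{} in PRAM}
The same argument recovers their second result.

\begin{result}[Theorems~\ref{thm:pram-f} and~\ref{thm:pram-H}]
For every constant $\eps\in(0,1/2)$, a CRCW PRAM achieves expected ratio $(1+\eps)f$ in depth $O(\log n)$, and expected ratio $(1+\eps)H_\Delta$ in depth $O(\log^2n\log\log n)$. The work is $O(n+m)$. The work and depth bounds hold in every run.
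\end{result}

\paragraph*{\hm{} in MPC}
Their third result is the next one, with $h^4+h\sqrt{\log\Delta}$ in place of $h+\sqrt{h\log\Delta}$.

\begin{result}[Theorem~\ref{thm:matching}]
For every constant $\eps\in(0,1/2)$, a matching of expected size at least $(1-\eps)/h$ times the maximum, in a hypergraph of rank $h$ and maximum degree $\Delta$, can be found in $\ho(\poly(1/\eps)(h+\sqrt{h\log\Delta}))$ rounds in the sub-linear regime, with $O(m)$ total space.
\end{result}

\paragraph*{What is simpler}
Our algorithms are close to those of~\cite{DDLM24}. The proofs differ in three places.
\begin{enumerate}
\item In~\cite{DDLM24}, each sampling probability is held for $\Theta(1/\eps)$ steps, so that a step with a large expected sample is unlikely to be reached. The analysis reduces to oblivious adversaries, proves a tail bound for reaching such steps, and sums the tail. We raise the probability in every step and replace this whole argument by one induction (Lemma~\ref{lem:ssp}).
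\item For matchings, \cite{DDLM24} proves a second sampling lemma by a separate charging argument. Our one lemma bounds the expected sample size by a multiple of the probability that anything is sampled. In that form it gives all three ratios by counting.
\item The compression in~\cite{DDLM24} chooses the length of a phase by a three-way case analysis, and is set up separately for the two covering algorithms. We use one lemma, in which one formula gives the phase length (Lemma~\ref{lem:mpc}).
\end{enumerate}

\subsection{Further Related Work}

\paragraph*{The sampling process}
Parallel greedy covering by sampling goes back to Berger, Rompel and Shor~\cite{BRS94}. Blelloch, Peng and Tangwongsan~\cite{BPT11} achieved linear work. The closest precursor of our sampling lemma is due to Grunau, Mitrović, Rubinfeld and Vakilian~\cite{GMRV20}. They double the probability in each step, fix the adversary's choices in advance, and bound the expected overlap by $5$. Their proof is an induction on the number of steps, with a constant hypothesis and two cases. We use the same recursion. Our addition is a hypothesis that is linear in the current expected sample size, which removes the cases and gives $1+2\eps$. We also take from~\cite{GMRV20} the idea of testing a set on one private sample of its elements, reused between steps. That line of work was recently continued in~\cite{MRRS26}, for local computation with ratio $O(\log\Delta)$.

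\paragraph*{Round compression}
Combining sparsification with graph exponentiation~\cite{LW10} is due to Ghaffari and Uitto~\cite{GU19} and Onak~\cite{Ona18}. From~\cite{DDLM24} we keep the advance choice of coins, the degree bound at the start of a phase, the idea of giving sampled vertices the space of unsampled ones, and the use of a fresh shared sample per step in the nearly-linear regime. To handle large $f$ we trade accuracy for rounds through a large growth factor, in the spirit of Kuhn and Wattenhofer~\cite{KW05}.

\subsection{Outline}
Section~\ref{sec:prelim} lists notation and standard tools. Section~\ref{sec:overview} defines the algorithms and states the sampling lemma. Section~\ref{sec:approx} derives the ratios from it, and Section~\ref{sec:ssp} proves it. Sections~\ref{sec:mpc} and~\ref{sec:pram} give the implementations.

\section{Preliminaries}\label{sec:prelim}

We write $S$ for the sets, $T$ for the elements, $N(\cdot)$ for neighborhoods, and $\OPT$ for the optimal value. There are no isolated vertices, so $n\le 2m$. A hypergraph is given by its incidence graph, with hyperedges in the role of elements. Thus $n$ counts vertices and hyperedges, $m$ counts incidences, and the rank $h$ plays the role of $f$.

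\subparagraph*{Notation.}
$\sample(A,p)$ keeps each member of $A$ independently with probability $p$. Logarithms are natural, and inside asymptotic bounds they are taken to be at least $1$. Space is counted in words of $O(\log n)$ bits. The notation $\tO(x)$ hides powers of $\log x$ in round bounds and powers of $\log n$ in space bounds. \emph{With high probability} (whp) means with probability at least $1-n^{-c}$, for a constant $c$ of our choice. We may assume that $n$ exceeds any given constant.

A run that would exceed its resource bounds is \emph{aborted}, and returns all sets or the empty matching. Whp this will not happen, so aborting changes the expected output size by at most $n^{1-c}$. Since $\OPT\ge1$ and $h\le n$, rescaling $\eps$ absorbs this change.

\subparagraph*{Probability tools.}
We use the Chernoff bound in the following form. If $Z$ is a sum of independent $0/1$ variables, $\E Z\le B$ and $0<\eta\le1$, then
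\begin{equation}\label{eq:chernoff}
\Pr\big[\,|Z-\E Z|\ge\eta B\,\big]\le 2e^{-\eta^2B/3}.
\end{equation}
In particular, $Z=O(\E Z+\log n)$ whp.

\subparagraph*{MPC model.}
In each round, machines compute locally and then exchange messages. No machine may send or receive more than its space. With $O(n^\delta)$ space per machine, sorting and prefix sums on $\poly(n)$ words take $O(1)$ rounds and linear total space~\cite{GSZ11}. Hence, in $O(1)$ rounds, every vertex can compute a sum or minimum over its neighbors. Likewise, a batch of requests for stored records can be answered in $O(1)$ rounds, with total space linear in the data and the answers.

\subparagraph*{Work-depth model.}
On a CRCW PRAM, prefix sums of $L\le\poly(n)$ numbers take $O(L)$ work and $O(\log n)$ depth. A stable counting sort of $L$ keys from $\{0,\dots,k\}$ takes $O(L+k)$ work and $O(k+\log n)$ depth. Both are deterministic~\cite{JaJ92,RR89}. After $O(k)$ preprocessing, the alias method draws from a given distribution on $\{0,\dots,k\}$ in constant time~\cite{Vos91}.

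\section{Technical Overview}\label{sec:overview}

All the algorithms use one routine, which we call a \emph{sweep} (Algorithm~\ref{alg:sweep}). It runs on a bipartite graph of \emph{items} and \emph{targets} in which targets have degree at most $D$. For a parameter $\eps>0$, put
\[
p_i=(1+\eps)^{-i},\qquad k=\max\{0,\lceil\log_{1+\eps}(D/\eps)\rceil\},
\]
so that $p_kD\le\eps$. Each item has a \emph{test}, which may depend on anything except coins that the sweep has not yet flipped.

\begin{algorithm}[ht]
\caption{Sweep}\label{alg:sweep}
\begin{algorithmic}[1]
\State All items are \emph{active} and all targets are \emph{free}.
\For{step $i=k$ \textbf{down to} $0$}
\State Deactivate every active item that fails its test.
\State \emph{Pick} each active item independently with probability $p_i$.
\State Deactivate the picked items. Their neighbors are \emph{hit}, and are no longer free.
\EndFor
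\end{algorithmic}
\end{algorithm}

Since $p_0=1$, every item is eventually picked or fails a test. A \emph{probe test} for an item $a$ consists of a set $P(a)\subseteq N(a)$ of \emph{probes} and a number $\theta(a)$, both fixed before the sweep. The item passes if at least $\theta(a)$ of its probes are free.

For a target $v$, let $X_v$ be the number of its neighbors picked in the step in which $v$ is first hit. Put $X_v=0$ if $v$ is never hit.

\begin{lemma}[Sampling lemma]\label{lem:main}
For all $\eps>0$, all tests and every target $v$, we have $\E X_v\le(1+2\eps)\Pr[X_v>0]$.
\end{lemma}

Here is the idea. Suppose that $\mu$ neighbors of a free target are picked in expectation in the current step. The target stays free with probability at most $e^{-\mu}$, and in the next step $\mu$ grows by a factor of at most $1+\eps$. So we look for a bound $V(\mu)$ on $\E X_v$ with $\mu+e^{-\mu}V((1+\eps)\mu)\le V(\mu)$. The function $V(\mu)=1+\eps+\mu$ works for every $\mu$, because $(1+\mu)e^{-\mu}\le1$. There is therefore no need to show that $\mu$ stays small.

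\subsection{The Algorithms}

\paragraph*{The packing sweep}
The items are the elements, the targets are the sets, and $D=\Delta$. An element passes if all the sets containing it are free. This is a probe test with at most $f$ probes. The output is the family of hit sets. On a hypergraph we run the same sweep, with hyperedges as items and vertices as targets. Each hit vertex then nominates one picked hyperedge containing it, and we output the hyperedges nominated by all their vertices.

\paragraph*{The greedy algorithm}
Algorithm~\ref{alg:greedy} performs one sweep per \emph{level}. The \emph{residual size} of a set is its current number of uncovered elements.

\begin{algorithm}[ht]
\caption{Greedy algorithm}\label{alg:greedy}
\begin{algorithmic}[1]
\For{level $d=(1+\eps)^j$, with $j=\lfloor\log_{1+\eps}\Delta\rfloor$ \textbf{down to} $0$}
\State Let the items be the sets of residual size at least $d$, and the targets the uncovered elements.
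\State Run a sweep with $D=f$. An element is covered as soon as it is hit.
\EndFor
\State \Return the family $C$ of all picked sets
\end{algorithmic}
\end{algorithm}

The \emph{exact} test asks whether the residual size is at least $d$. For $\eps<1/2$ we also use two \emph{sampled} tests. Let $q=\min\{1,c_0\eps^{-2}(\log n)/d\}$, where $c_0$ is a large constant. A set $s$ passes if at least $(1-\eps/2)qd$ of its probes are free, and its probes are chosen in one of two ways.
\begin{itemize}
\item \emph{Private:} $s$ draws $\sample(N(s),q)$ from its uncovered elements once, at the start of the level. This is a probe test.
\item \emph{Shared:} in step $i$ the probes are $N(s)\cap T_i$, where $T_k,\dots,T_0$ are independent samples of the level's targets at rate $q$.
\end{itemize}
At the last level $d=1$ all these tests are exact, so $C$ is always a cover.

\subsection{Fixing the Random Choices Upfront}\label{sec:upfront}

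Flip all coins of a sweep in advance, and let $\sigma(a)$ be the first step in which the coin of item $a$ says ``pick''. A hit target never becomes free again, so an item that passes a probe test would also have passed it earlier. Consequently, \emph{under probe tests, $a$ is picked if and only if it passes its test in step $\sigma(a)$}, and then it is picked in that step.

\section{Approximation Analysis of the Algorithms}\label{sec:approx}

\begin{lemma}\label{lem:packing}
The packing sweep returns a cover of expected size at most $(1+2\eps)f\cdot\OPT$. On a hypergraph of rank $h$, with $\eps\le1/(2h)$, it returns a matching of expected size at least $(1/h-2\eps)\OPT$.
\end{lemma}

\begin{proof}
Let $I$ be the set of picked items and $C$ the set of hit targets. Every item is picked or fails, so it has a neighbor in $C$. Once a target $v$ is hit, all its active neighbors fail. Hence $X_v$ is the total number of neighbors of $v$ in $I$.

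For \setcover{}, it follows that $C$ is a cover. If $C^*$ is an optimal cover, then $|C|\le f|I|\le f\sum_{s\in C^*}X_s$. Take expectations and apply Lemma~\ref{lem:main}.

For matchings, $C$ meets every hyperedge, so $\OPT\le|C|\le h|I|$. The output $M$ is a matching, and each $v\in C$ rejects $X_v-1$ members of $I$. By Lemma~\ref{lem:main},
\[
\E|M|\ge\E|I|-\sum_v\big(\E X_v-\Pr[X_v>0]\big)\ge(1/h-2\eps)\,\E|C|\ge(1/h-2\eps)\OPT.\qedhere
\]
\end{proof}

Call a run of Algorithm~\ref{alg:greedy} \emph{$\beta$-accurate} if, at every level $d$, a set that passes a test has residual size at least $\beta d$, and a set that fails has residual size less than $d$. Exact tests are $1$-accurate. An accurate level $d$ leaves all residual sizes below $d$. So, as long as the run is accurate,
\begin{equation}\label{eq:invariant}
\text{level $d$ starts with all residual sizes below $(1+\eps)d$.}
\end{equation}

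\begin{lemma}\label{lem:greedy}
Let $\eps>0$ and $0<\beta\le1$. If the run is $\beta$-accurate with probability at least $1-\pi$, then
\[
\E|C|\le\beta^{-1}(1+2\eps)\big((1+\eps)H_\Delta\OPT+2\pi n\big).
\]
\end{lemma}

\begin{proof}
Let $X_{t,d}$ be the value of $X_t$ at level $d$, or $0$ if $t$ was covered before that level. Define
\[
Y=\sum_{t,d}\frac{X_{t,d}}d,\qquad W=\sum_{t,d}\frac{\mathbf 1[X_{t,d}>0]}d.
\]
Lemma~\ref{lem:main}, applied conditionally on the start of each level, gives $\E Y\le(1+2\eps)\E W$.

Consider an accurate run. A set picked at level $d$ is counted in $X_{t,d}$ for at least $\beta d$ elements $t$, so $|C|\le Y/\beta$. The sum $W$ charges $1/d$ to each element covered at level $d$, and we bound it by the classical argument~\cite{Chv79}. List the elements of a set $s$ in the order in which they are covered. If the $\ell$-th from the end is covered at level $d$, then $\ell<(1+\eps)d$ by~\eqref{eq:invariant}, so its charge is at most $(1+\eps)/\ell$. Summing over the sets of an optimal cover gives $W\le(1+\eps)H_\Delta\OPT$.

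In every run, $|C|\le n$ and $W\le n$. Hence $\E|C|\le\E Y/\beta+\pi n$ and $\E W\le(1+\eps)H_\Delta\OPT+\pi n$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:tests}
Let $\eps\in(0,1/2)$ be a constant. With either sampled test, whp the run is $(1-\eps)$-accurate and no test uses more than $K_0=3c_0\eps^{-2}\log n$ probes. Hence $\E|C|\le(1+O(\eps))H_\Delta\OPT$.
\end{lemma}

\begin{proof}
Consider a level $d$ that satisfies~\eqref{eq:invariant}, so that residual sizes are below $2d$. If $q=1$, the tests see the true residual sizes and $2d\le K_0$. Suppose then that $q<1$, and fix an item $s$ and a step $i$.

For shared tests, let $U$ be the set of free elements of $s$ at the start of step $i$. It is independent of $T_i$. For private tests, define $U$ in the same way, but in the sweep with the item $s$ deleted and all other random choices unchanged. Then $U$ is independent of the probes of $s$. If $s$ is actually tested in step $i$, it has not been picked and has affected nothing, so $U$ is its true set of free elements.

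In both cases, given $U$, the number $Z$ of probes in $U$ is binomial with mean $q|U|\le2qd$. By~\eqref{eq:chernoff} with $\eta=\eps/4$, we have $\big|Z-q|U|\big|<\eps qd/2$ except with probability $2n^{-c_0/24}$. When this holds, passing implies $|U|>(1-\eps)d$ and failing implies $|U|<d$. The same estimate, with $U$ replaced by all targets of $s$, bounds the number of probes by $3qd=K_0$. A union bound over sets, steps and successive levels proves the first claim. Lemma~\ref{lem:greedy} gives the second.
\end{proof}

\section{Analysis of the Set Sampling Process}\label{sec:ssp}

We use the process of~\cite{DDLM24}, with a general sequence of probabilities. It starts from a fixed finite set $A_k$. For $i=k,\dots,0$, we draw $R_i=\sample(A_i,p_i)$. If $i>0$, an adversary then chooses $A_{i-1}\subseteq A_i$, possibly at random and with full knowledge of the past. Let $X$ be the size of the first nonempty sample, or $0$ if there is none.

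\begin{lemma}\label{lem:ssp}
Let $\eps\ge0$, and let $p_k,\dots,p_0\in[0,1]$ satisfy $p_{i-1}\le(1+\eps)p_i$. Then
\[
\E X\le(1+\eps+p_k|A_k|)\Pr[X>0].
\]
\end{lemma}

\begin{proof}
We use induction on $k$. Put
\[
\mu=p_k|A_k|,\qquad u=\Pr[R_k=\emptyset],\qquad w=\Pr[R_k=\emptyset\text{ and }X>0].
\]
Then $w\le u\le e^{-\mu}\le1/(1+\mu)$ and $\Pr[X>0]=1-u+w$.

If $k>0$, condition on $R_k=\emptyset$ and on $A_{k-1}$. What remains is a shorter process with $p_{k-1}|A_{k-1}|\le(1+\eps)\mu$. Averaging the induction hypothesis gives
\[
\E\big[X\cdot\mathbf 1[R_k=\emptyset]\big]\le(1+\eps)(1+\mu)w.
\]
This also holds for $k=0$, where both sides vanish. The first step contributes $\E|R_k|=\mu$ to $\E X$. Therefore, with $\lambda=1+\eps+\mu$,
\begin{align*}
\E X-\lambda\Pr[X>0]
&\le\mu+(1+\eps)(1+\mu)w-\lambda(1-u+w)\\
&=\lambda u+\eps\mu w-(1+\eps)
\;\le\;(1+\eps)\big((1+\mu)u-1\big)\;\le\;0.\qedhere
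\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $A_i$ consist of the neighbors of $v$ that are active after the tests of step $i$. These sets are nested, and the rest of the sweep acts as the adversary. Condition on $A_k$ and apply Lemma~\ref{lem:ssp}, using $p_k|A_k|\le p_kD\le\eps$.
\end{proof}

The slower schedule of~\cite{DDLM24} also satisfies the hypothesis of Lemma~\ref{lem:ssp} and has $p_k|A_k|\le\eps$. So their main sampling lemma follows too, with $1+2\eps$ in place of $1+4\eps$.

\section{MPC Algorithms}\label{sec:mpc}

We allow non-constant $\eps$ in the simulation lemma, because the matching algorithm needs it.

\begin{lemma}\label{lem:mpc}
Let $n^{-2}\le\eps<1/2$ and $D\le n$. Consider a sweep on a subgraph of the input that uses probe tests with at most $K$ probes each. Whp it can be executed in
\[
\tO\Big(\sqrt{\eps^{-1}\log D}+\eps^{-1}\log(K\log n)\Big)
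\]
rounds, with $O(n^\delta)$ space per machine and $O(m)$ total space.
\end{lemma}

\begin{proof}
Draw the steps $\sigma(a)$ of Section~\ref{sec:upfront}. We execute the sweep in phases. A phase that starts just after the tests of step $i$ covers the steps $i,\dots,i-r+1$, where
\[
r=\max\Big\{1,\Big\lfloor\frac{i}{\Gamma\Lambda}\Big\rfloor\Big\},\qquad
\Lambda=\sqrt k+\eps^{-1}\log(Kk\log n),
\]
and $\Gamma\ge1$ is a large constant depending on $\delta$. A \emph{candidate} is an active item whose step $\sigma(a)$ lies in the phase. It suffices to decide which candidates are picked. After that, $O(1)$ rounds mark the hit targets and perform the next tests. If $r=1$, all candidates are picked, so assume $r\ge2$.

\paragraph*{Executing a single phase.}
Whp, every target that is free at the start of the phase has $O((\log n)/p_i)$ active neighbors. For $i=k$ this follows from $p_kD\le\eps$. For $i<k$, a target with more than $c(\log n)/p_{i+1}$ active neighbors during the sampling of step $i+1$ stays free with probability at most $n^{-c}$.

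Given the past, active items are candidates independently, each with probability at most $r(1+\eps)^rp_i$. By the Chernoff bound, whp every free target has $O(r(1+\eps)^r\log n)$ candidate neighbors.

Let the \emph{record} of a candidate $a$ contain $\sigma(a)$, $\theta(a)$, its free probes, and the candidates adjacent to each of these probes. For a suitable
\[
b=\Theta\big(Kr(1+\eps)^r\log n\big),\qquad b\ge2,
\]
whp every record has at most $b$ words and there are at most $b(np_i+1)$ candidates. The records are assembled in $O(1)$ rounds.

Draw an arc from $a$ to each candidate $a'$ in its record with $\sigma(a')>\sigma(a)$, that is, with an earlier step. By Section~\ref{sec:upfront}, whether $a$ is picked is determined by its record and by which of its out-neighbors are picked. Paths have fewer than $r$ arcs, so at most $b^r$ candidates are reachable from $a$.

Every candidate lists the candidates within distance $1,2,4,\dots$ of it, each time by fetching the lists of those on its current list. After $O(\log r)$ rounds it has listed everything reachable. It then fetches their records and decides locally whether it is picked. All this uses $O(b^{2r})$ words per candidate.

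\paragraph*{Space.}
Since $r\le i/(\Gamma\Lambda)\le\sqrt k$, we have $\log b=O(\eps r+\log(Kk\log n))=O(\eps\Lambda)$. Thus $r\log b=O(\eps i/\Gamma)$. For large enough $\Gamma$,
\[
b^{3r}\le(1+\eps)^{\delta i/4}=p_i^{-\delta/4}\le\min\{n^\delta,1/p_i\},
\]
where the last inequality uses $1/p_i\le1/p_k\le2D/\eps\le n^4$. So each candidate's data fit on one machine, and all candidates together use $O((np_i+1)b^{3r})=O(n)$ words.

\paragraph*{Round complexity.}
We always have $r\ge i/(2\Gamma\Lambda)$, so each phase multiplies $i$ by at most $1-1/(2\Gamma\Lambda)$. Hence there are $O(\Lambda\log k)$ phases, each of $O(\log k)$ rounds. As $k\le\Lambda^2$, the total is $\tO(\Lambda)$. Substituting $k=O(\eps^{-1}\log(D/\eps))$ gives the stated bound.
\end{proof}

From now on, $\eps\in(0,1/2)$ is a constant, and we rescale it by constant factors without comment.

\subsection{The $(1+\eps)f$-approximation in the sub-linear space regime}

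\begin{theorem}\label{thm:f}
A cover of expected size at most $(1+\eps)f\cdot\OPT$ can be computed in $\tO(\eps^{-1}(\sqrt{\log\Delta}+\log\log n))$ rounds, with $O(n^\delta)$ space per machine and $O(m)$ total space.
\end{theorem}

\begin{proof}
Run the packing sweep, and apply Lemma~\ref{lem:packing} and Lemma~\ref{lem:mpc} with $D=\Delta$ and $K=f$. This takes $\tO(\sqrt{\eps^{-1}\log\Delta}+\eps^{-1}\log(f\log n))$ rounds, which already gives the bound of~\cite{DDLM24}. It also proves the theorem when $f\le\max\{e^{\sqrt{\log\Delta}},36H_\Delta^2\}$, since then $\log f=O(\sqrt{\log\Delta})$.

For larger $f$, run Algorithm~\ref{alg:greedy} instead, with exact tests and with $f^{1/4}$ in place of $\eps$. By Lemma~\ref{lem:greedy}, its expected ratio is at most $(1+f^{1/4})(1+2f^{1/4})H_\Delta\le6\sqrt f\,H_\Delta\le f$. There are at most $1+4\log\Delta/\log f=O(\sqrt{\log\Delta})$ levels. Each sweep has $k\le3$, and each step takes $O(1)$ rounds.
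\end{proof}

\subsection{The greedy algorithm in the nearly-linear space regime}

\begin{theorem}\label{thm:linear}
A cover of expected size at most $(1+\eps)H_\Delta\OPT$ can be computed in $O(\log\Delta)$ rounds, with $\tO(|S|+|T|^\delta)$ space per machine and $\tO(m)$ total space.
\end{theorem}

\begin{proof}
Use shared tests. At each level, send to one machine the list of items and, for every $i$, the edges between the items and $T_i$. By Lemma~\ref{lem:tests}, whp these are at most $(k+1)K_0|S|=\tO(|S|)$ edges. The machine knows every item that contains a sampled element, so it can track which probes are free and run the whole sweep. Since $|S|+|T|^\delta\ge n^\delta$, the residual sizes can then be updated in $O(1)$ rounds. There are $O(\eps^{-1}\log\Delta)$ levels, and Lemma~\ref{lem:tests} gives the ratio.
\end{proof}

\subsection{The greedy algorithm in the sub-linear space regime}

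\begin{theorem}\label{thm:sublinear}
A cover of expected size at most $(1+\eps)H_\Delta\OPT$ can be computed in
\[
\log\Delta\cdot\tO\big(\eps^{-3/2}\sqrt{\log f}+\eps^{-2}\log\log n\big)
\]
rounds, with $O(n^\delta)$ space per machine and $O(m)$ total space.
\end{theorem}

\begin{proof}
Use private tests. By Lemma~\ref{lem:tests}, the ratio holds, and whp Lemma~\ref{lem:mpc} applies to each of the $O(\eps^{-1}\log\Delta)$ levels with $D=f$ and $K=K_0$.
\end{proof}

\subsection{\hm{} in the sub-linear space regime}

\begin{theorem}\label{thm:matching}
In a hypergraph of rank $h$, a matching of expected size at least $(1-\eps)\OPT/h$ can be computed in $\tO(\sqrt{h\eps^{-1}\log\Delta}+h\eps^{-1}\log\log n)$ rounds, with $O(n^\delta)$ space per machine and $O(m)$ total space.
\end{theorem}

\begin{proof}
Run the packing sweep with parameter $\eps/(2h)$. Apply Lemma~\ref{lem:packing}, and Lemma~\ref{lem:mpc} with $D=\Delta$ and $K=h$. The nominations take $O(1)$ further rounds.
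\end{proof}

\subsection{From expectation to high probability}

By Markov's inequality, a cover is at most $1+\eps$ times its expected size with probability at least $\eps/(1+\eps)$. Run $O(\eps^{-1}\log n)$ independent copies in parallel and return the smallest cover. Then the ratios in Theorems~\ref{thm:f}--\ref{thm:sublinear} hold whp, with $\tO(m)$ total space. This proves Result~\ref{res:mpc}.

\section{PRAM Algorithms}\label{sec:pram}

A sweep with probe tests is implemented as follows. Draw every $\sigma(a)$ by the alias method, and stably sort the edges by the step of their item. In step $i$, only the block of items with $\sigma(a)=i$ is processed. These items evaluate their tests, and those that pass mark their neighbors by concurrent writes. This is correct by Section~\ref{sec:upfront}, and it touches each edge $O(1)$ times.

Suppose that the graph has $L$ edges and that a test takes linear work and depth $\tau$. Since $k=O(\log n)$, the sweep takes $O(L+\log n)$ work and $O(\tau\log n)$ depth.

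\begin{theorem}\label{thm:pram-f}
A CRCW PRAM computes a cover of expected size at most $(1+\eps)f\cdot\OPT$ with worst-case work $O(n+m)$ and depth $O(\log n)$.
\end{theorem}

\begin{proof}
Use the packing sweep and Lemma~\ref{lem:packing}. Here $\tau=O(1)$, since every edge that sees a hit target can write ``fail'' to its item concurrently.
\end{proof}

\begin{theorem}\label{thm:pram-H}
A CRCW PRAM computes a cover of expected size at most $(1+\eps)H_\Delta\OPT$ with worst-case work $O(n+m)$ and depth $O(\log^2n\log\log n)$.
\end{theorem}

\begin{proof}
Use Algorithm~\ref{alg:greedy} with private tests. Sort the sets once by $\lfloor\log_{1+\eps}|s|\rfloor$, where $|s|$ is the original size. Level $d$ visits only the sets with $|s|\ge d$, which form a contiguous block. Each visited set deletes the covered elements from its list, using prefix sums, and draws its probes if it is an item. Abort if a list still has at least $(1+\eps)d$ entries, or if a set has more than $K_0$ probes. By Lemma~\ref{lem:tests} and~\eqref{eq:invariant}, whp neither happens, and the ratio follows.

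Free probes are counted by a binary tree, so $\tau=O(\log K_0)=O(\log\log n)$. The $O(\log n)$ levels therefore have the claimed total depth.

A set visited at level $d$ has a list of length less than $(1+\eps)^2d$, because it either passed the check at the previous level or has $|s|<(1+\eps)d$. It thus costs $O(d)$ work at this level. The sum over the levels $d\le|s|$ is geometric and equals $O(|s|)$. The total work is $O(m+\log^2n)=O(n+m)$.
\end{proof}

\end{document}
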